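\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bf Rigidity of Multi-centered Attractor Flow\\ in Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-centered extremal black holes are usually constructed by confining the scalars of a 3D sigma model to the orbit of a nilpotent group, which makes the spatial base flat. We study the converse, which has so far been assumed. In ${\cal N}=2$ supergravity with one vector multiplet and cubic prepotential, we prove that every stationary solution with a flat base and at least one regular extremal horizon is BPS, almost-BPS or composite non-BPS. No ansatz, spatial symmetry or asymptotic condition is imposed. In 5D pure gravity on a circle, the same hypotheses force the two-function solution, whose centers are mutually local. In the STU model we prove the converse for asymptotically flat solutions whose horizons are all of non-BPS type. The converse is false in general: we give a regular near-horizon geometry of the STU model whose base is flat and whose momentum is not nilpotent.
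\end{abstract}

\tableofcontents

\section{Introduction}

The attractor mechanism determines the horizon of an extremal black hole from its charges \cite{FKS}. For supersymmetric (BPS) black holes the flow away from the horizon is also known, for any number of centers \cite{Denef}. Without supersymmetry the main tool is reduction along time, which turns many theories into 3D gravity coupled to a symmetric sigma model \cite{BMG}. Gaiotto, Li and Padi \cite{GLP} exponentiated nilpotent generators of this sigma model. They obtained the general single-centered non-BPS flow of ${\cal N}=2$ supergravity with one vector multiplet, and multi-centered flows with a flat base both in that theory and in pure gravity on a torus. Within their ansatz, non-BPS centers are mutually local and do not bind.

Larger nilpotent algebras do contain bound states. Goldstein and Katmadas found the almost-BPS system \cite{GK}, whose multi-centered solutions were constructed by Bena et al \cite{Bena}. Bossard and Ruef found the composite non-BPS system, and showed that every nilpotent system of the STU model is contained in a BPS, an almost-BPS or a composite one \cite{BR}. These systems have since been extended to other models and made duality covariant \cite{Oct,BK}, and the nilpotent orbits of the one-modulus model have been surveyed in detail \cite{Kim,FS}. In 5D pure gravity the nilpotent solution goes back to Cl\'ement \cite{Clement}. It has recently been used to superpose rotating black holes \cite{TW,Tom}.

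All of this work begins by assuming nilpotency, and deduces that the base is flat. Bossard and Ruef proposed that the implication can be reversed, so that their three systems contain all extremal solutions with a flat base. The evidence is the spherically symmetric case and the known examples; see the introduction of \cite{Oct}. We know of no proof. The difficulty is that flatness constrains only the quadratic invariant of the sigma model momentum, while nilpotency requires all invariants to vanish. Indeed, any null geodesic composed with a harmonic function gives a flat base, whether or not its generator is nilpotent. A proof must therefore use the horizons.

Our goal is to remove the nilpotency assumption. We show that in the one-modulus model of \cite{GLP} a single regular horizon forces the whole solution into one of the three systems. In 5D pure gravity, the absence of bound states found in \cite{GLP} then holds for every solution with a flat base and a regular horizon. In the STU model we prove the proposal of \cite{BR} for asymptotically flat configurations of non-BPS black holes, and we disprove its local version.

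The method is to expand around a horizon and to continue the expansion to the complex null cone $\vec x^{\,2}=0$. The field of the black hole has poles on this cone, and the fields produced by the other centers do not. A mode that leads out of the nilpotent systems combines with the black hole to give the stress tensor a pole that nothing else can cancel. The residues obey transport equations along the cone, as in Hadamard's construction of fundamental solutions.

Section 2 sets up the problem and states the results. In Section 3 we find the near-horizon geometries with a flat base. Section 4 develops the expansion and the residue equations, which are applied to horizons of non-BPS type in Section 5 and of BPS type in Section 6. Section 7 gives the counterexample, and the last section lists what remains open. Two analytic facts are proved in the Appendix.

\section{Framework}

Here we recall the 3D equations and the three models, define a regular center, and state what will be proved.

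\subsection{Flow Equations on a Flat Base}

We consider stationary solutions with metric
\begin{equation}
ds^2=-e^{2U}(dt+\omega)^2+e^{-2U}d\vec x^{\,2}.
\end{equation}
After the vectors are dualized, the fields form a map $\Phi$ from a connected open subset of $\R^3$ to a symmetric space $\bG/\bH$ \cite{BMG}, with representative
\begin{equation}\label{iwa}
{\cal V}=e^{\zeta+\sigma E}\,e^{U\bu}\,v(z).
\end{equation}
Here $(E,\bu,F)$ is the Ehlers $sl_2$ triple. The eigenvalues of $\ad\bu$ are $0,\pm1,\pm2$, and $E$ and $F$ span the eigenspaces $2$ and $-2$. The electromagnetic potentials $\zeta$ have eigenvalue $1$, and $\sigma$ is the twist potential. The moduli $z$ enter through an element $v$ of the 4D duality group, which commutes with the triple. We normalize the invariant form by $\ip EF=1$.

Any point $o$ can serve as the origin of $\bG/\bH$. It defines an involution $\iota_o$ and a decomposition $\bg=\bh\oplus\bk$. Write ${\cal V}^{-1}d{\cal V}=B+P$ with $B\in\bh$ and $P\in\bk$. The equations of motion are
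\begin{equation}\label{eom}
\partial_aP_a+[B_a,P_a]=0,\qquad T_{ab}\equiv\ip{P_a}{P_b}=0 .
\end{equation}
The first is the conservation of the Noether current $J={\cal V}P{\cal V}^{-1}$, and the second is the 3D Einstein equation.

The first equation is elliptic, so $\Phi$ is real analytic. If $J$ takes values in a subalgebra on some open set, it therefore does so everywhere. Since $d\Phi=J\cdot\Phi$, the solution then lies in one orbit of the corresponding subgroup. It is thus enough to prove nilpotency near one center.

\subsection{The Models and Their Nilpotent Systems}

For the STU model $\bg=so(4,4)$, $\bh=sl_2^{\oplus4}$ and $\bk=(\R^2)^{\otimes4}$. Let $S_\Lambda$, $\Lambda=0,\dots,3$, be the Cartan generators of $\bh$, with eigenvalues $\pm\frac12$ on $\bk$. A nilpotent system consists of the solutions $\Phi=e^{L}o$, for any origin $o$, with $L$ in the part of $\bk$ where $\sum b^\Lambda S_\Lambda$ is positive. Up to permutations, the three systems of \cite{BR} are
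\begin{equation}\label{three}
b=(1,0,0,0)\ \text{(BPS)},\quad (2,1,1,1)\ \text{(almost-BPS)},\quad (0,1,1,1)\ \text{(composite)}.
\end{equation}
In each of them $T_{ab}$ vanishes identically, and the field equation is a triangular system of Poisson equations.

The one-modulus model, with $\bG=G_{2(2)}$, is the part of the STU model invariant under permutations of $\Lambda=1,2,3$. Here $\bh=sl_2^h\oplus sl_2^v$, and $\bk=({\bf2},{\bf4})$ has the weight basis $a_{\alpha A}$ of \cite{GLP}. The three systems are
\begin{equation}\label{threeG2}
\begin{aligned}
\text{BPS:}&\quad L\in\operatorname{span}(a_{11},a_{12},a_{13},a_{14}),\\
\text{almost-BPS:}&\quad L\in\operatorname{span}(a_{11},a_{12},a_{13},a_{21}),\\
\text{composite:}&\quad L\in\operatorname{span}(a_{11},a_{12},a_{21},a_{22}).
\end{aligned}
\end{equation}
We regard $Y\in\operatorname{span}(a_{1A})$ as a symmetric $sl_2^v$ tensor $Y^{ijk}$, and $X\in\operatorname{span}(a_{2A})$ as a dual tensor, with $\ip YX=Y^{ijk}X_{ijk}$. Let $Y^n$ and $X_n$ be the components with $n$ indices equal to $2$. They lie along $a_{1,4-n}$ and $a_{2,n+1}$. On $sl_2^v$ the invariant form is $3\operatorname{tr}$. By invariance, when $\ip YX=0$ the bracket is the $sl_2^v$ matrix $Y^{ikl}X_{jkl}$:
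\begin{equation}\label{bracket}
[Y,X]=\begin{pmatrix}Y^0X_0+2Y^1X_1+Y^2X_2&Y^0X_1+2Y^1X_2+Y^2X_3\\
Y^1X_0+2Y^2X_1+Y^3X_2&Y^1X_1+2Y^2X_2+Y^3X_3\end{pmatrix}.
\end{equation}

Finally, 5D pure gravity on a circle, with target $SL(3)/SO(1,2)$, is the part invariant under all permutations of the four $\Lambda$.

\subsection{Regular Centers and the Main Results}

Suppose that $\Phi$ is defined on a punctured ball around $\vec x=0$. We call this point a \emph{regular center} if, after a constant shift of the potentials,
\begin{equation}\label{limit}
\lambda^{-\bu}\,\Phi(\lambda\vec x)=\Phi^0(\vec x)+O(\lambda^\epsilon)\qquad(\lambda\to0)
\end{equation}
in $C^1$ on compact subsets of $\R^3\setminus0$, for some $\epsilon>0$, and $\Phi^0$ lifts to an extremal near-horizon geometry. This means that, up to a constant factor, its metric is
\begin{equation}\label{nhg}
ds^2=\Gamma(\theta)\Big(-r^2dt^2+\frac{dr^2}{r^2}+d\theta^2\Big)+\gamma(\theta)(d\varphi+\kappa r\,dt)^2,
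\qquad \Gamma\gamma=\sin^2\theta,
\end{equation}
with $\Gamma(0)=\Gamma(\pi)=1$, and that all fields are smooth on the sphere and invariant under $SO(2,1)\times U(1)$. This is the standard form of a rotating attractor \cite{AGJST,KLR}. The symmetry is required only of the limit, and we do not assume that the limit is nilpotent.

We will see that regular centers are of two types. Those of \emph{non-BPS type} are the static and ergo-free rotating attractors with negative quartic invariant. We say that the others are of \emph{BPS type}, since they include the BPS attractor. We prove the following statements about solutions of (\ref{eom}).

\begin{description}
\item[A.] \emph{In the one-modulus model, a solution with at least one regular center belongs to one of the systems (\ref{threeG2}). It is almost-BPS or composite if that center is of non-BPS type, and BPS or almost-BPS if it is of BPS type.}
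\item[B.] \emph{In 5D pure gravity, a solution with at least one regular center is $\Phi=\exp(fe+ge^2)\,o$, where $e$ is a constant matrix with $e^3=0$ and $f,g$ are harmonic. The charges of all its centers without NUT charge are proportional to each other.}
\item[C.] \emph{In the STU model, let $\Phi$ be defined on $\R^3$ minus a nonempty finite set of regular centers of non-BPS type, with $J=O(|\vec x|^{-2})$ at infinity. Then $\Phi$ is almost-BPS or composite.}
\end{description}
In A and B nothing is assumed about the other singularities or about infinity.

\section{Near-horizon Geometries with a Flat Base}

We first reduce the flatness of the base of (\ref{nhg}) to four algebraic equations. We then solve them and write the solutions in nilpotent form.

\subsection{The Flatness Conditions}

The base of (\ref{nhg}) is $(\Gamma^2-\kappa^2\sin^2\theta)(dr^2+r^2d\theta^2)+r^2\sin^2\theta\,d\varphi^2$. A Weyl metric $e^{2\nu}(d\varrho^2+dx_3^2)+\varrho^2d\varphi^2$ has $R_{\varrho3}=\partial_3\nu/\varrho$ and $R_{\varrho\varrho}-R_{33}=2\partial_\varrho\nu/\varrho$. Hence the base is flat if and only if
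\begin{equation}\label{flat}
\Gamma^2=1+\kappa^2\sin^2\theta .
\end{equation}

To compute $\Gamma$ we reduce along $\varphi$ instead of $t$, following \cite{HI,KL}. The target is now the Riemannian symmetric space of $\bG$, with coordinates (\ref{iwa}) and $\gamma$ in place of $e^{2U}$. The 3D metric is $\sin^2\theta\,(ds^2_{AdS_2}+d\theta^2)$ and the scalars depend only on $\theta$. They trace out a geodesic with affine parameter $\log y$, where $y=\tan^2\frac\theta2$.

Let the potentials vanish at $\theta=0$. Smoothness there gives $\gamma=4y+O(y^2)$, $\zeta=O(y)$, $\sigma=O(y^2)$ and $z=z_0+O(y)$. So the distance to the geodesic $v(z_0)(4y)^{\bu/2}$ tends to zero. Two such geodesics differ by an element of the horospherical group, and therefore
\begin{equation}\label{geod}
{\cal V}=v(z_0)\,2^{\bu}\,e^{-Q-\kappa'F}\,y^{\bu/2},\qquad [\bu,Q]=-Q .
\end{equation}
The element $Q$ is an invertible linear function of the field strengths at the pole. The twist one-form of $\partial_\varphi$, divided by $\gamma$, is $\pm\kappa\,\theta\,d\theta$ near the pole according to (\ref{nhg}). According to (\ref{geod}) it is $\pm2\kappa'dy$. Hence $\kappa'=\pm\kappa$, and we choose the orientation that gives the sign in (\ref{gram}) below.

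We use the vector representation $\R^2\oplus\R^{2,2}\oplus\R^2$, on which $\bu=(1,0,-1)$. Let $m_\alpha$ and $m'_\alpha$ be dual bases of the first and last summands. Then $\gamma^{-2}$ is the Gram determinant of the two vectors ${\cal V}^{-1}m_\alpha$ in the positive definite metric. We have
\begin{equation}
e^{Q+\kappa'F}m_\alpha=m_\alpha+Q_\alpha-W_{\alpha\beta}\,m'_\beta,\qquad Q_\alpha\in\R^{2,2}.
\end{equation}
Let $2G_+$ and $2G_-$ be the Euclidean Gram matrices of the spacelike and timelike parts of the $Q_\alpha$. Since $\sin^2\theta=4y/(1+y)^2$,
\begin{equation}\label{gram}
(1+y)^4\,\Gamma^2=\det\big[1+2y(G_++G_-)+y^2WW^T\big],\qquad W=G_+-G_-+\kappa\varepsilon ,
\end{equation}
where $\varepsilon$ is the rotation by a right angle.

Identify $\R^2$ with $\mathbb C$, and write the two parts of $Q/\sqrt2$ as the real-linear maps $x\mapsto\bar Z_0x+Z_1\bar x$ and $x\mapsto Z_2x+\bar Z_3\bar x$. The $Z_\Lambda$ are the graviphoton and matter components of the field strengths at the pole. Then
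\begin{equation}
G_+x=(\rho_0+\rho_1)x+\alpha\bar x,\qquad G_-x=(\rho_2+\rho_3)x+\beta\bar x,
\end{equation}
with $\rho_\Lambda=|Z_\Lambda|^2$, $\alpha=2Z_0Z_1$ and $\beta=2\bar Z_2\bar Z_3$. Define
\begin{equation}
\begin{gathered}
V=\sum_\Lambda\rho_\Lambda,\qquad c_i=2(\rho_0+\rho_i)-V,\qquad C=\sum_{i=1}^3c_i^2,\qquad \Pi=Z_0Z_1Z_2Z_3,\\
I_4=c_1^2-|\alpha-\beta|^2=\tfrac12(C-V^2)+8\operatorname{Re}\Pi .
\end{gathered}
\end{equation}
The determinant (\ref{gram}) equals
\[
\big[1+2Vy+(c_1^2+\kappa^2+|\alpha-\beta|^2)y^2\big]^2-4y^2\big|\alpha+\beta+y(c_1+i\kappa)(\alpha-\beta)\big|^2 .
\]
We expand it using $|\alpha+\beta|^2=V^2-c_2^2-c_3^2+I_4$ and $|\alpha|^2-|\beta|^2=Vc_1-c_2c_3$. By (\ref{flat}) it must equal $(1+y)^4+4\kappa^2y(1+y)^2$. The coefficients of $y,\dots,y^4$ give
\begin{equation}\label{four}
\begin{gathered}
V=1+\kappa^2,\qquad 2C=3(1+I_4+\kappa^2),\\
V(\kappa^2-I_4)+2c_1c_2c_3+16\kappa\operatorname{Im}\Pi=V,\qquad (I_4+\kappa^2)^2=1 .
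\end{gathered}
\end{equation}

\subsection{The Two Branches}

A center is of \emph{non-BPS type} if $I_4+\kappa^2=-1$. Then $C=0$, so every $c_i$ vanishes, and (\ref{four}) gives
\begin{equation}\label{slow}
\rho_\Lambda=\tfrac14(1+\kappa^2),\qquad 16\,\Pi=(1+\kappa^2)(\kappa-i)^2 .
\end{equation}

A center is of \emph{BPS type} if $I_4+\kappa^2=1$. Then $C=3$ and $16\operatorname{Re}\Pi=\kappa^4$. This cannot happen in 5D pure gravity, where all the $Z_\Lambda$ are equal. In the one-modulus model $Z_1=Z_2=Z_3$, so $c_i=c=\pm1$ and $8\kappa\operatorname{Im}\Pi=1-c-\kappa^4$. If $c=-1$, then $\rho_0=(\kappa^2-2)/4$ and $\rho_1=(\kappa^2+2)/4$, and
\[
64\kappa^2\big(|\Pi|^2-\rho_0\rho_1^3\big)=4+4\kappa^2 .
\]
The left side vanishes by the definition of $\Pi$, so this is impossible. Hence $c=1$ and
\begin{equation}\label{fast}
\rho_0=1+\tfrac14\kappa^2,\qquad \rho_1=\tfrac14\kappa^2,\qquad 16\,\Pi=\kappa^3(\kappa-2i).
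\end{equation}

The compact duality group shifts the phases of the $Z_\Lambda$ in all ways that preserve $\Pi$. Thus (\ref{slow}) and (\ref{fast}) each describe one geometry for every $\kappa$, up to duality and overall scale. In 5D pure gravity this includes the discrete electric-magnetic duality $Z\to iZ$.

\subsection{Nilpotent Form of the Attractors}

Let $\tau=1/r$. At $\kappa=0$ the two geometries are the usual $AdS_2\times S^2$ attractors, for which we use the known description \cite[Section 2.2]{BR}. They are null geodesics $\Phi^0=e^{\tau e}o$, where $\bu$ fixes $o$, and $e$ belongs to an $sl_2$ triple with neutral element $-2\bu$. Moreover
\begin{equation}
-\bu=S_0+S_1+S_2+S_3\quad\text{(non-BPS)},\qquad -\bu=2S_0\quad\text{(BPS)}.
\end{equation}
We call the eigenvalue of $-\ad\bu$ the \emph{weight}, and write $\bk=\bigoplus\bk_w$. The generator $e$ has weight $1$.

In the non-BPS case $\bk_2=\R F$ and $\bk_{-2}=\R E$. In the STU model $\bk_{\pm1}$ are spanned by the generators $e_\Lambda,f_\Lambda$ of four commuting $sl_2$ triples, with $e=\sum e_\Lambda$, and $\bk_0$ is tangent to $(SL(2)/SO(1,1))^3$. In the BPS case of the one-modulus model $\bk=\bk_1\oplus\bk_{-1}$ consists of the tensors $Y$ and $X$, and $e$ is a binary cubic with nonzero discriminant.

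To treat $\kappa\neq0$ we compare values on the axis. Any $(z_0,Q,\kappa)$ in (\ref{geod}) defines a 4D solution near $\theta=0$. Its timelike reduction solves the first equation of (\ref{eom}), because for axisymmetric maps that equation does not involve $\nu$. On the axis it equals $r^{\bu}p$. The point $p$ has moduli $z_0$, its potentials $\zeta$ are an invertible linear function of $Q$, and the twist of $\partial_t$ gives $\sigma e^{-2U}=\pm\kappa$. So every $p$ in the patch (\ref{iwa}) occurs, up to the action of $\bu$.

An axisymmetric solution is determined by its axis values, since the equation fixes its Taylor coefficients in $\varrho^2$ recursively. Every scale invariant axisymmetric solution with $T_{ab}=0$ therefore obeys (\ref{four}). By the uniqueness found above, it suffices to deform each static attractor continuously, within a nilpotent system, so that $\kappa$ takes every real value.

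We read off $\kappa$ from
\begin{equation}
{\cal F}=-\ip E{\iota_pE}=e^{-4U},\qquad {\cal G}=\ip E{\iota_p\bu}=-2\sigma e^{-4U},\qquad \kappa=\pm\frac{\cal G}{2\sqrt{\cal F}},
\end{equation}
where $\iota_p=e^{2\ad L}\iota_o$ for $p=e^Lo$. A family with ${\cal F}>0$ cannot leave the patch (\ref{iwa}). Indeed, where ${\cal F}\neq0$ the parabolic group stabilizing $\R E$ is opposite to its image under $\iota_p$, so its orbit through $p$ is open.

For the non-BPS type take $\Phi^0=e^{L_0}o$ with
\begin{equation}\label{L0slow}
L_0=\tau e+j\,x_3\tau^3F .
\end{equation}
This is a solution because $e$ and $F$ commute and their coefficients are harmonic. It has ${\cal F}={\cal F}_0-4j^2$ with ${\cal F}_0>0$, and ${\cal G}=4j$. So $\kappa$ takes every real value. These are the ergo-free attractors of \cite{AGJST}.

For the BPS type, bring the real cubic $e$ to the form $e^0=e^2=0$, $e^1=p_1\neq0$, $e^3=q$. Take the almost-BPS solution with
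\begin{equation}\label{L0fast}
Y^0=0,\qquad Y^1=p_1\tau,\qquad X_0=v\,x_3,\qquad X_1=X_2=X_3=0 .
\end{equation}
The source of $Y^2$ is a multiple of $\tau^4x_3$, so we take $Y^2\propto\tau^2x_3$. The equation for $Y^3$ is the conservation of one component of $J$. Its source is the divergence of a vector field of degree $-2$, and so has zero spherical mean. It therefore has a solution of degree $-1$ with zero mean, to which we add $q\tau$.

Invariance under the Cartan subalgebra of $\bh$ gives
\begin{equation}
{\cal F}=k_1\,p_1^3q+k_2\,p_1^6v^2,\qquad {\cal G}=k_3\,p_1^3v ,
\end{equation}
with numerical constants $k_i$. The static case shows that $k_1\neq0$. Since $(\ad L)^2\bu=-2[Y,X]$, the constant $k_3$ is a nonzero multiple of $\ip E{(\ad a_{13})^3a_{21}}$. This is nonzero, because that root string of $G_2$ has length four. Varying $v$, with $q$ adjusted to keep ${\cal F}$ fixed, we reach every $\kappa$. Rotating horizons of this kind were first noticed in \cite[Section 5.3]{Oct}.

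Thus every regular center relevant to A, B and C has the limit (\ref{L0slow}) or (\ref{L0fast}).

\section{Expansion around a Center}

We now expand the full solution around its near-horizon limit. We then explain how $T_{ab}=0$ constrains the poles of the expansion, and derive equations for their residues.

\subsection{Seeds}

The exponential map is a local diffeomorphism at nilpotent elements. So (\ref{limit}) lets us write $\Phi=e^Lo$ near the center, with $L$ close to $L_0$. The field equation becomes
\begin{equation}\label{poisson}
\Delta L+{\cal C}(L)=0 ,
\end{equation}
where ${\cal C}$ is an odd series of Lie brackets, starting at cubic order and containing two contracted gradients.

A \emph{seed} is a homogeneous harmonic function with values in some $\bk_w$. Its \emph{order} is its degree plus $w$. The seeds of order zero are those of $L_0$. They are $\tau e$, together with either the dipole in (\ref{L0slow}) or $X_0=vx_3$. Seeds of positive order are polynomials, apart from a possible multiple of $\tau F$ in the non-BPS case. We call the non-polynomial seeds \emph{singular}.

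Given the seeds, we iterate
\begin{equation}\label{iter}
L=\sum\text{seeds}-\Delta^{-1}{\cal C}(L)
\end{equation}
in the ring spanned by the functions $\tau^n(\log r)^mH_d$. Here $n\in\mathbb Z$, $m\geq0$, and $H_d$ is a harmonic polynomial of degree $d$. We invert $\Delta$ using
\begin{equation}\label{lap}
\Delta(\tau^nH_d)=n(n-1-2d)\,\tau^{n+2}H_d ,
\end{equation}
with an extra logarithm when the coefficient vanishes. Every term is multilinear in the seeds, and orders and Cartan charges add. A term of $L$ contains an odd number of seeds. A term of $T$ contains an even number, and its total Cartan charges vanish. There are finitely many terms at each order, since the seeds of order zero generate a nilpotent algebra.

The Appendix proves two facts.
\begin{enumerate}
\item[(i)] Near a regular center, $L$ is asymptotic to a series (\ref{iter}) to all orders, together with its gradient. In particular the series for $T$ vanishes order by order.
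\item[(ii)] If all seeds lie in a subspace $\mathbf m\subset\bk$ that is spanned by weight vectors of $\bh$ and satisfies $[[\mathbf m,\mathbf m],\mathbf m]\subset\mathbf m$, then $L\in\mathbf m$ exactly.
\end{enumerate}

We will apply (ii) to the non-negative part of a grading by a Cartan element of $\bh$. The grade zero part $L^{(0)}$ then solves (\ref{poisson}) by itself and has the same $T_{ab}$ as $L$. Its Noether current is the grade zero part of $J$. We call it the \emph{reduced solution}.

Suppose that the target of the reduced solution is a single $SL(2)/SO(1,1)$. In null coordinates the metric is proportional to
\begin{equation}\label{ads}
\frac{d\xi\,d\eta}{(1-\xi\eta)^2}.
\end{equation}
Then $T_{ab}=0$ and analyticity force $\xi$ or $\eta$ to be constant, so the reduced solution runs along a null geodesic. After moving the origin onto this geodesic, $L$ lies in the sum of the positive grades and one null line.

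\subsection{Poles on the Null Cone}

Every polynomial is uniquely a harmonic polynomial plus a multiple of $r^2$. Harmonic polynomials are therefore the same as polynomial functions on the complex cone $\vec x^{\,2}=0$. This cone is irreducible, so a product of nonzero harmonic polynomials does not vanish on it.

Assign \emph{pole count} $1$ to the seeds $\tau e$ and $\tau F$, $3$ to the dipole, and $0$ to polynomials. The pole count of a term is the sum over its seeds. A contracted pair of gradients raises the highest power of $\tau$ by at most two, and $\Delta^{-1}$ lowers it by two. So a term of $L$ with pole count $n$ contains no power higher than $\tau^n$. We call the coefficient of $\tau^n$, regarded as a function on the cone, its \emph{residue}.

The same holds for the components of $T$ along the rotation generators and along $\vec x\cdot\nabla$, since these vector fields do not raise the power of $\tau$. Fact (i) then gives the rule that we use throughout:
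\begin{quote}
\emph{Among the terms of $T$ with pole count at least $n$, take those of lowest order. If all of them have pole count exactly $n$, their residues sum to zero.}
\end{quote}

\subsection{Equations for the Residues}

Consider the terms built from $\tau e$ and polynomial seeds of negative weight. Replace each by $\tau^n$ times its residue, and treat $\tau$ as independent of the point on the cone. Let $D=\tau\partial_\tau$, let $N$ count the degree on the cone, and let $\cN=N-\frac12D$. From (\ref{lap}) and $\nabla\tau=-\tau^3\vec x$ we get
\begin{equation}
\Delta\ \to\ -\tau^2(2D\cN+D),\qquad \nabla f\cdot\nabla g\ \to\ -\tau^2(Df\,\cN g+\cN f\,Dg).
\end{equation}
The field equation becomes $\nabla_DP_\cN+\nabla_\cN P_D+P_D=0$, where $\nabla=d+\ad B$. The Maurer-Cartan equation says that the first two terms are equal. Hence
\begin{equation}\label{transport}
\nabla_DP_\cN=\nabla_\cN P_D=-\tfrac12P_D .
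\end{equation}

We must check that no resonance occurs. Take a term with $n$ factors of $\tau e$, and with polynomial seeds of total degree $d$ and total weight $-m<0$. Its order is $d-m\geq0$ and its weight is $n-m$.
\begin{itemize}
\item A term in $\bk$ cannot have $n=2d+1$. Its weight would be at least $2$, with equality only at order zero. But $\bk_2$ exists only in the non-BPS case, where the order is positive. So these residues contain no logarithms.
\item A term in $\bh$ cannot have $n=2d$. Its weight would be $d$ plus its order. In the non-BPS case this exceeds $1$, the largest weight in $\bh$. In the BPS case the term would be a multiple of $F$, built from two seeds $vx_3$ and four $\tau e$. Since $e^0=0$ when $v\ne0$, such a term has nonzero $sl_2^v$ charge, whereas $F$ is a singlet.
\end{itemize}

By the second point, $\cN$ is invertible on the terms of $B$. We can therefore reach the gauge $B_\cN=0$ order by order in the seeds. Then (\ref{transport}) says that every term of $P_D$ has $n=2d+1$, so $P_D=\tau e$ by the first point. Put $A=B_D$ and $b=P_N$. The $\bh$ part of the Maurer-Cartan equation and the rest of (\ref{transport}) become
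\begin{equation}\label{res}
\cN A=\tau[e,b],\qquad Db=[\,b-\tfrac12\tau e,\,A\,].
\end{equation}
We write $A=\sum_{n\geq1}A_n\tau^n$ and $b=\sum_{n\geq0}b_n\tau^n$. Triple brackets of negative weight elements vanish, so $b_0$ is just $N$ applied to the polynomial seeds.

The rotations span the tangent planes of the cone, and $\vec x\cdot\nabla=N-D$. So the rule above applies to the component $T(D,N)=\tau\ip eb$. From (\ref{res}),
\begin{equation}
\tau D\ip eb=\tau\ip{[e,b]}A=\tfrac12\cN\ip AA .
\end{equation}
On a term of weight zero, $\cN$ equals the order plus $n/2$, which is positive. The residue of $T(D,N)$ at pole count $n$ is therefore a nonzero multiple of
\begin{equation}\label{Rn}
{\cal R}_1=\ip e{b_0},\qquad {\cal R}_n=\sum_{i+j=n}\ip{A_i}{A_j}\quad(n\geq2).
\end{equation}

\section{Flows with a Center of Non-BPS Type}

We show that a center of non-BPS type admits no seeds of negative weight. This step holds in the STU model and hence in its truncations. We then deduce half of statement A, and statements B and C.

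\subsection{Absence of Negative Weights}

Let $\sum\psi_\Lambda f_\Lambda$ and $\chi E$ be the lowest seeds of weights $-1$ and $-2$. Let $\mu_1$ and $\mu_2$ be their orders, taken to be infinite if there is no such seed. Suppose that $\mu=\min(\mu_1,\mu_2/2)$ is finite.

A term of $T$ has weight zero. If its singular seeds have total weight $m$, its order is therefore at least $m\mu$. Equality requires that its only seeds of positive order be $\psi$ and $\chi$, with total weight $-m$. There are three cases.

\noindent\emph{Case 1: $j\neq0$ and $\mu_2\leq2\mu_1$.} A pole count of at least $3$ needs the dipole or three singular seeds. The lowest order is then $\mu_2$. It is reached only by the dipole times $\chi$, because the dipole times $\psi^2$ has an odd number of seeds. This term is $2j\,d(x_3\tau^3)\,d\chi$. Along $\vec x\cdot\nabla$ its residue is a nonzero multiple of $x_3\chi$, a contradiction.

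\noindent\emph{Case 2: $j=0$ and $\mu_2<2\mu_1$.} The lowest terms with pole count at least $4$ contain four $\tau e$ and two $\chi$. Let $l\geq3$ be the degree of $\chi$. To first order in $b_0=l\chi E$, equation (\ref{res}) gives
\begin{equation}
A_1=\frac{[e,b_0]}{l-\frac12},\qquad A_2=0,\qquad b_2=-\tfrac14[e,A_1],\qquad A_3=\frac{[e,b_2]}{l-\frac32}.
\end{equation}
Hence
\begin{equation}
{\cal R}_4=2\ip{A_1}{A_3}=\frac{l^2\chi^2\,\ip E{(\ad e)^4E}}{2(l-\frac12)(l-\frac32)} .
\end{equation}
By $sl_2$ representation theory, $(\ad e)^4E$ is a nonzero multiple of $F$. So ${\cal R}_4\neq0$, a contradiction.

\noindent\emph{Case 3: either $\mu_2>2\mu_1$, or $\mu_2=2\mu_1$ and $j=0$.} The lowest term with pole count at least $1$ is $\tau e$ times $\psi$. So ${\cal R}_1=0$, that is,
\begin{equation}\label{trace}
\sum_\Lambda\psi_\Lambda=0 .
\end{equation}
The lowest terms with pole count at least $2$ have order $2\mu_1$, and contain two $\tau e$ and two $\psi$. The other candidates, $(\tau e)^2\chi$ and the dipole times $\psi^2$, are odd.

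These seeds lie in four commuting copies of $sl_2$, so we can compute in the coordinates (\ref{ads}) on each factor. The equations are $\Delta\xi+2\eta|\nabla\xi|^2/(1-\xi\eta)=0$ and the same with $\xi\leftrightarrow\eta$. If $\psi$ has degree $l$, the residues up to cubic order are
\begin{equation}
\xi_\Lambda=\tau+\frac{\tau^2\psi_\Lambda}{2l-1},\qquad \eta_\Lambda=\psi_\Lambda .
\end{equation}
On vectors tangent to the cone at fixed $\tau$, the residue of $T$ is a nonzero multiple of $\sum_\Lambda d\psi_\Lambda^2$. This must vanish.

Thus $d\psi$ maps each tangent plane of the cone to a totally null subspace of the space (\ref{trace}). That space is three-dimensional and nondegenerate, so the image is at most a line. It contains $N\psi=l\psi$. The direction of $\psi$ is therefore constant on the cone, and $\psi$ is one harmonic polynomial times a fixed null vector. But $\psi$ is real and $\sum\psi_\Lambda^2$ is positive definite. Hence $\psi=0$, a contradiction.

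There are therefore no seeds of negative weight, and fact (ii) gives
\begin{equation}\label{parabolic}
L\in\bk_0\oplus\bk_1\oplus\bk_2 .
\end{equation}
The seeds of the reduced solution are polynomials without constant term. So it tends to $o$ at the center, and its current is bounded there.

\subsection{The One-modulus Model and Pure Gravity}

In the one-modulus model $\bk_1\oplus\bk_2=\operatorname{span}(a_{11},a_{12},a_{21})$. The space $\bk_0=\operatorname{span}(a_{13},a_{22})$ is tangent to a single $SL(2)/SO(1,1)$. By Section 4.1, only one of its null lines is used. The choice $a_{13}$ gives the almost-BPS system, and $a_{22}$ gives the composite system. This proves A for a center of non-BPS type.

In 5D pure gravity every regular center is of non-BPS type, and $\bk_0$ is a single non-null line. So $T_{ab}=0$ forces $L^{(0)}=0$. The space $\bk_1\oplus\bk_2$ is spanned by the commuting $3\times3$ matrices $e$ and $e^2\propto F$. Therefore
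\begin{equation}
L=fe+ge^2,\qquad J=df\,e+dg\,e^2,\qquad \Delta f=\Delta g=0 .
\end{equation}
The NUT current $\ip EJ$ is a nonzero multiple of $dg$. A center without NUT charge thus has its Noether charge along $e$, which proves B.

This is the solution of \cite{Clement}, and the ansatz used for pure gravity in \cite{GLP}. The centers are mutually local, and their positions are unconstrained. Their spins are the dipoles of $g$, as in \cite{TW,Tom}.

\subsection{The STU Model}

Now the reduced solution consists of three maps into $SL(2)/SO(1,1)$, and only the sum of their stress tensors has to vanish. We need a global argument.

Let $\mathbf a$ be the Lie algebra generated by the values of $J$. By (\ref{parabolic}), each center $\vec x_s$ provides a parabolic subalgebra containing $\mathbf a$. Let $\mathbf n_s$ be the intersection of $\mathbf a$ with its nilradical. Then $\mathbf n_s$ is an ideal of $\mathbf a$ consisting of nilpotent elements, and $J$ is bounded modulo $\mathbf n_s$ near $\vec x_s$.

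The whole solution lies in an orbit of the parabolic group of $\vec x_1$. So the three reduced maps of that center are defined everywhere. Let $\phi$ be one of them, and let $\pi:\mathbf a\to sl_2$ be the corresponding homomorphism, so that $\pi(J)$ is the current of $\phi$. Suppose that $\phi$ does not lie in a null geodesic.

If $\phi$ has rank two somewhere, then $\pi(\mathbf a)=sl_2$. If it has rank one, the field equation says that its image is a geodesic, and $\pi(\mathbf a)$ is spanned by the generator, which is not nilpotent. In both cases $\pi(\mathbf a)$ has no nonzero ideal of nilpotent elements. Hence $\pi(\mathbf n_s)=0$ for every $s$, and $\pi(J)$ is bounded near every center. So $\phi$ extends to a Lipschitz map on $\R^3$. Since $J=O(|\vec x|^{-2})$, it has a limit at infinity.

Lift $\phi$ to the universal cover, with metric $d\varsigma^2-\cosh^2\!\varsigma\,d\vartheta^2$. The equation $\nabla\cdot(\cosh^2\!\varsigma\,\nabla\vartheta)=0$ holds weakly on all of $\R^3$, so $\vartheta$ is constant by the maximum principle. Then $\varsigma$ is bounded and harmonic, and so it is constant too. This contradicts our assumption.

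Each reduced map therefore lies in a null geodesic through $o$. So $L$ takes values in $\bk_1\oplus\bk_2$ plus three weight lines, one from each of the pairs
\[
\pm(++--),\qquad \pm(+-+-),\qquad \pm(+--+).
\]
In each of the eight choices, the three weights have a common sign in one slot. If that sign is $+$, we obtain the almost-BPS system of (\ref{three}). If it is $-$, we obtain the composite system. This proves C.

\section{Flows with a Center of BPS Type}

We now complete the proof of A. Seeds of negative weight cannot all be excluded here, because the almost-BPS system contains centers of BPS type. We first find the direction of the leading seed in $\bk_{-1}$, and then show that all later seeds share it.

If there is no seed in $\bk_{-1}$, then $L\in\bk_1$ by (ii) and the solution is BPS. We assume that there is one. In (\ref{res}), $A$ has only the weights $0$ and $2$, and only the first contributes to $\ip AA$. The weight $0$ part of $A$ and the weight $-1$ part of $b$ obey the closed system
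\begin{equation}\label{closed}
\cN A=\tau[e,b],\qquad Db=[b,A].
\end{equation}

\subsection{The Leading Seed}

We claim that, in a suitable basis, the lowest seed in $\bk_{-1}$ has only an $X_0$ component, while $e^0=0$ and $e^1\neq0$. For $\kappa\neq0$ this is (\ref{L0fast}). Let $\kappa=0$, so that this seed has degree $l\geq2$.

A term of $T$ contains equally many seeds from $\bk_1$ and $\bk_{-1}$. The lowest terms with pole count at least $n$ therefore contain exactly $n$ copies of $\tau e$ and $n$ of the lowest seed. Hence ${\cal R}_n=0$ for every $n$ when only these two seeds are kept.

On $A_n\tau^n$ the operator $\cN$ equals $n(l-\frac12)$. We absorb the factor $l-\frac12$ into $b$, and call the rescaled $b_0$ simply $X$. Then (\ref{closed}) gives
\begin{equation}
\begin{gathered}
A_1=M\equiv[e,X],\qquad b_1=-MX,\qquad A_2=\tfrac12[e,b_1]=\tfrac12[Me,X],\\
b_2=\tfrac12\big(M^2X+[X,A_2]\big),\qquad A_3=\tfrac13[e,b_2].
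\end{gathered}
\end{equation}
Here $M$ acts on $\bk$ by the bracket, and we used the Jacobi identity in $A_2$. By invariance of the form,
\begin{equation}
{\cal R}_1\propto\ip eX,\quad {\cal R}_2=\ip MM,\quad {\cal R}_3=\ip{M^2e}X,\quad 3{\cal R}_4=\ip{M^3e}X+5\ip{A_2}{A_2}.
\end{equation}

Over $\mathbb C$ we may take $e=\mathsf x^3+\mathsf y^3$, where $\mathsf x,\mathsf y$ is a basis of the doublet. By (\ref{bracket}), $M=\left(\begin{smallmatrix}X_0&X_1\\X_2&X_3\end{smallmatrix}\right)$. The conditions ${\cal R}_1={\cal R}_2=0$ say that this matrix is nilpotent, so
\begin{equation}
(X_0,X_1,X_2,X_3)=(st,-s^2,t^2,-st).
\end{equation}
Put $\delta=t^3-s^3$ and $\mathsf w=s\mathsf x+t\mathsf y$. On cubics $M$ acts as $\mathsf w\,(t\partial_{\mathsf x}-s\partial_{\mathsf y})$. Thus
\[
Me=3\mathsf w(t\mathsf x^2-s\mathsf y^2),\qquad M^2e=6\mathsf w^2(t^2\mathsf x+s^2\mathsf y),\qquad M^3e=6\delta\,\mathsf w^3 .
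\]
Also $\ip{\mathsf w^2\mathsf x}X=t\delta$ and $\ip{\mathsf w^2\mathsf y}X=s\delta$, and (\ref{bracket}) gives $A_2=\delta\left(\begin{smallmatrix}0&t\\-s&0\end{smallmatrix}\right)$. Therefore
\begin{equation}
{\cal R}_3=6\delta\,(s^3+t^3),\qquad 3{\cal R}_4=12st\delta^2-30st\delta^2=-18st\delta^2 .
\end{equation}
These vanish together only if $\delta=0$. That leaves three lines in $\bk_{-1}$, and on each of them $X$ is the cube of a linear form.

Since the cone is irreducible, the seed takes values in just one of these lines. The line is real because the seed is real. A real change of basis makes it the $X_0$ direction. Then $\ip eX=0$ gives $e^0=0$, and $e^1\neq0$ because $e$ has no double root. This proves the claim.

\subsection{The Remaining Seeds}

Split the seeds into components, and say that $X_i$ and $Y^i$ have \emph{index} $i$. Let $l_i$ be the lowest degree of a seed along $X_i$. We have shown that $l_i>l_0\geq1$ for $i=1,2,3$. Suppose that
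\begin{equation}
\lambda=\min_{i=1,2,3}\frac{l_i-l_0}{i}>0
\end{equation}
is finite, and let $k$ be the smallest index attaining the minimum.

Consider a term of $T$ with $m$ seeds from each of $\bk_{\pm1}$, and with pole count $n\geq k$. Its $sl_2^v$ charge vanishes, so the indices of its $X$ seeds and of its $Y$ seeds have the same sum $I$. Since $e^0=0$, we have $I\geq n$. Each polynomial $Y$ seed has order at least $1$. The order of the term is therefore at least
\begin{equation}
m(l_0-1)+\lambda I+(m-n)\ \geq\ k(l_0-1+\lambda).
\end{equation}
Equality requires $m=n=I=k$. By the choice of $k$, the term then consists of $k$ factors $\tau e^1$, one lowest seed along $X_k$, and $k-1$ lowest seeds along $X_0$. So ${\cal R}_k$ must vanish when only these seeds are kept.

Let $\beta_0$ and $\beta_k$ be the two components of $b_0$. Write $\nu_i=l_i-\frac12$ and $p_1=e^1$. For $k=1$ we have ${\cal R}_1=3p_1\beta_1$. For $k=2$, equations (\ref{bracket}) and (\ref{closed}) give
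\begin{equation}
A_1=p_1\begin{pmatrix}0&2\beta_2/\nu_2\\ \beta_0/\nu_0&0\end{pmatrix},\qquad {\cal R}_2=\frac{12p_1^2\beta_0\beta_2}{\nu_0\nu_2}.
\end{equation}
For $k=3$, the only entry of $A_1$ is the lower left one, $p_1\beta_0/\nu_0$. Then $b_1=[b_0,A_1]$ lies along $X_2$, with component $p_1\beta_0\beta_3/\nu_0$. Hence
\begin{equation}
A_2=\frac{2p_1^2\beta_0\beta_3}{\nu_0(\nu_0+\nu_3)}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad {\cal R}_3=\frac{12p_1^3\beta_0^2\beta_3}{\nu_0^2(\nu_0+\nu_3)} .
\end{equation}
None of these residues vanishes. So there are no seeds along $X_1$, $X_2$ or $X_3$.

By (ii), $L\in\bk_1\oplus\R a_{21}$. This is the non-negative part of the grading in which $Y^i$ has grade $i$ and $X_i$ has grade $-i$. Its grade zero part, $\operatorname{span}(a_{14},a_{21})$, is tangent to a single $SL(2)/SO(1,1)$. By Section 4.1 only one null line is used. The choice $a_{14}$ gives the BPS system, and $a_{21}$ gives the almost-BPS system. This completes the proof of A.

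\section{A Flat Base without Nilpotency}

We now show that statement A does not extend to the STU model. The example is a solution of 6D pure gravity on a two-torus, which is a truncation of that model:
\begin{equation}\label{six}
ds_6^2=-r^2dt^2+\frac{dr^2}{r^2}+d\theta^2+\sin^2\theta\,dy_1^2+2dy_2^2+2\big(d\varphi+\cos\theta\,dy_1+\sqrt3\,dy_2+r\,dt\big)^2 .
\end{equation}
In terms of the coordinate $\varphi+\sqrt3y_2$, this is locally the product of a line with the near-horizon geometry of the extremal Myers-Perry black hole with equal spins \cite{KLR}. So it is Ricci flat. What matters here is the choice of the torus $(y_1,y_2)$.

The torus metric has determinant $4(1+\sin^2\theta)$, which never vanishes. The 4D Einstein metric is twice (\ref{nhg}), with
\begin{equation}
\kappa=1,\qquad \Gamma^2=1+\sin^2\theta ,
\end{equation}
and the moduli and field strengths are smooth. So $r=0$ is a regular center, and by (\ref{flat}) the base is flat.

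We evaluate the $SL(4)/SO(2,2)$ momentum at $\theta=0$. On the directions $(t,y_1,y_2)$ use the orthonormal frame
\[
\vartheta^0=r\,dt,\qquad \vartheta^1=\sqrt2\,(dy_1+\sqrt3\,dy_2+r\,dt),\qquad \vartheta^2=\sqrt2\,dy_2 .
\]
The derivative $r\partial_r$ of the metric on these directions is $-2(\vartheta^0)^2+2\sqrt2\,\vartheta^0\vartheta^1$. The three Kaluza-Klein one-forms are
\[
\Big(-\frac{\sin^2\theta}r,\ \cos\theta,\ \frac{\sqrt3}2\sin^2\theta\Big)\,d\varphi ,
\]
and their field strengths at the pole have frame components $(-2,0,\sqrt6)$. Half the metric derivative gives the upper $3\times3$ block of the momentum, and half the field strengths give its last column:
\begin{equation}
rP_r=\begin{pmatrix}1&-1/\sqrt2&0&-1\\ 1/\sqrt2&0&0&0\\ 0&0&0&\sqrt{3/2}\\ -1&0&-\sqrt{3/2}&-1\end{pmatrix}.
\end{equation}
The square of this matrix is traceless, as flatness requires. Its determinant is $3/4$, so it is not nilpotent. The solution (\ref{six}) therefore belongs to no nilpotent system.

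\section{Conclusion and Discussion}

In the one-modulus model, a flat base and one regular horizon imply nilpotency. The BPS, almost-BPS and composite systems therefore contain every such solution, whatever the number, positions and spins of the other centers. In 5D pure gravity only the two-function solution survives. A bound state of regular Kaluza-Klein black holes with mutually non-local charges must therefore have a curved base. In the STU model, the known systems contain every asymptotically flat configuration of non-BPS black holes with a flat base.

We have not settled the STU model when centers of BPS type are present. The example of Section 7 shows that no argument local to one horizon can do so. That example is not asymptotically flat, and we do not know whether its horizon occurs in an asymptotically flat solution with a flat base. If it does, it would give a new family of extremal black holes.

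The residue equations (\ref{res}) make sense for larger groups, including $E_{8(8)}$. However, the last step of Case 3 uses the small dimension of $\bk_{-1}$. In larger models the leading residues can cancel, and one would have to study the subleading poles.

\appendix
\section{Asymptotic Expansion and Unique Continuation}

We prove facts (i) and (ii) of Section 4.1 by standard elliptic methods. For a $\bk$-valued function $R$ put
\[
\|R\|=\sum_wr^w\big(|R_w|+r|\nabla R_w|\big).
\]
Condition (\ref{limit}) says that $\|L-L_0\|=O(r^\epsilon)$, and we may take $\epsilon\in(0,1)$ irrational. Choose a Cartan element of $\bh$ with integer eigenvalues that is positive on all components of $L_0$. Call its eigenvalue the \emph{height}.

Let $L$ and $L'$ both be within $O(r^\epsilon)$ of $L_0$, and let $R=L-L'$. By scale covariance and Taylor's theorem,
\begin{equation}\label{lin}
{\cal C}(L)-{\cal C}(L')={\cal K}R+{\cal E},\qquad r^{w+2}|({\cal K}R)_w|\leq c\|R\|,\qquad r^{w+2}|{\cal E}_w|\leq c\,r^\epsilon\|R\| .
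\end{equation}
Here ${\cal K}$ is the linearization of ${\cal C}$ at $L_0$. Each of its terms contains $L_0$, so it strictly raises the height.

For (i) we use a familiar property of the Laplacian. Suppose that $f=O(r^a)$ and $\Delta f=O(r^{a'-2})$, where $a<a'$ are not integers. Then $f$ is a finite sum of homogeneous harmonic functions with degrees between $a$ and $a'$, plus a remainder that is $O(r^{a'})$ with gradient $O(r^{a'-1})$. To see this, subtract the Newton potential of $\Delta f$ with its leading multipoles removed, and expand the harmonic difference in spherical harmonics.

Now suppose that $L$ agrees up to $\|R\|=O(r^\mu)$ with the series generated by the seeds found so far, truncated at a much higher order. This holds initially with $\mu=\epsilon$. At the lowest height, ${\cal K}R$ vanishes. So by (\ref{lin}) that component of $R$ is harmonic up to $O(r^{\mu+\epsilon})$, and we add its harmonic part to the seeds. The error at this height is now $O(r^{\mu+\epsilon})$, so the same argument applies at the next height. After finitely many steps $\mu$ has increased by $\epsilon$. Induction gives (i).

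For (ii), let $L'$ be the projection of $L$ to $\mathbf m$ along the other weight vectors, and let $R=L-L'$. The series (\ref{iter}) lies in $\mathbf m$, so by (i) $R$ vanishes to infinite order. Since ${\cal C}(L')\in\mathbf m$, the function $-\Delta R$ is the part of ${\cal K}R+{\cal E}$ transverse to $\mathbf m$.

For positive $s\in\mathbb Z+\frac12$, and for $f$ of compact support vanishing to infinite order at the origin, we have the Carleman inequality
\begin{equation}\label{carl}
\int\big(|f|^2+r^2|\nabla f|^2\big)\,r^{-2s-3}\,d^3x\ \leq\ 4\int r^4|\Delta f|^2\,r^{-2s-3}\,d^3x .
\end{equation}
It follows from Plancherel's theorem in $\log r$. On $r^{s+i\varpi}$ times a spherical harmonic of degree $l$, the operator $r^2\Delta$ acts as $(s+i\varpi-l)(s+i\varpi+l+1)$. The first factor has modulus at least $\frac12$. The second has squared modulus at least $1+|s+i\varpi|^2+l(l+1)$.

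Cut $R$ off outside a small ball of radius $r_0$. Apply (\ref{carl}) to each component of weight $w$, with $s-w$ in place of $s$. Multiply by $\delta_0^{2\,\mathrm{height}}$ and sum. Because ${\cal K}$ raises the height, it contributes $O(\delta_0^2)$ times the left side, and ${\cal E}$ contributes $O(r_0^{2\epsilon})$ times the left side. Choosing first $\delta_0$ and then $r_0$ small, we absorb both, uniformly in $s$. The remaining terms come from the cutoff and are supported in $r\geq r_0$. Letting $s\to\infty$ gives $R=0$ for $r<r_0$, which is (ii).

\end{document}
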